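# Lower bounds on the anisotropy of the two-point correlation function of three-dimensional O(N) models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three-dimensional O(N) models with cubic spatial symmetry, the anisotropy of the two-point function is expected to vanish at criticality as $\xi^{-\rho}$, with $\rho\simeq2$. We prove lower bounds on this anisotropy, valid for every integer $N\ge1$ and at any coupling.

For a $\phi^4$ theory with a cubic-anisotropic kinetic term, fluctuations can only increase the anisotropy of the inverse propagator. This gives $\rho\le2+\eta$ without assuming conformal invariance or using an expansion.

For the nearest-neighbor model on the simple cubic lattice, the anisotropy $\kappa$, normalized to its Gaussian value, satisfies $(3Z-1)/2\le\kappa\le1$ in the symmetric phase. Here $Z$ is the field renormalization.

---

Uniaxial, planar and isotropic magnets near their critical points are described by O(N) models with $N=1,2,3$. Scattering experiments on these systems measure the Fourier transform $\tilde G(k)$ of $G(x)=\langle\vec s(x)\cdot\vec s(0)\rangle$. In a crystal $\tilde G(k)$ depends on the direction of $k$, and this dependence fades as the correlation length grows. We are interested in how fast it can fade.

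We consider systems with the symmetry of the cube, in the symmetric phase. Let

$$
Q_4(x)=\sum_\mu x_\mu^4-\tfrac35|x|^4,\qquad m_{2j}=\sum_x|x|^{2j}G(x),\qquad q_4=\sum_xQ_4(x)G(x), \tag{1}
$$

with integrals replacing sums in the continuum. We set $\chi=m_0$, $\xi^2=m_2/6\chi$ and $\Gamma(k)=1/[b\,\tilde G(k)]$, where the normalization $b$ is fixed below. If $|G|$ has a finite fourth moment, Taylor's formula gives

$$
\Gamma(k)=Z^{-1}(\xi^{-2}+k^2)+Z_4\,Q_4(k)+{\rm const}\,(k^2)^2+o(k^4), \tag{2}
$$

with $Z=b\chi/\xi^2$ and $Z_4=-5q_4/(144\,b\chi^2)$. The critical exponents are defined by

$$
Z\sim\xi^{-\eta},\qquad ZZ_4=-\frac5{24}\,\frac{q_4}{m_2}\sim\xi^{-\sigma},\qquad \rho=2+\sigma. \tag{3}
$$

Campostrini, Pelissetto, Rossi and Vicari [1] found that $\sigma$ is small for all $N$, using strong-coupling series and the $1/N$, $\epsilon$ and fixed-dimension expansions. The expansions have since been extended [2], and the conformal bootstrap has given precise estimates for $N=1,2$ [3,4].

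In conformal field theory $\sigma$ is the anomalous dimension of the leading spin-four operator. Unitarity and Nachtmann's convexity argument then give $0\le\sigma\le\eta$ [5]. That reasoning presupposes a conformal fixed point, an operator product expansion and a bound on Regge behavior. It also leaves open whether the operator has a nonzero amplitude in a given microscopic model.

On the rigorous side, Qiu has recently proved that scaling limits of the two-point function on the cubic lattice are rotationally invariant [6]. Higher correlations are treated in Ref. [7] and in the works cited there. These theorems show that the anisotropy tends to zero. We know of no earlier theorem that bounds it from below in the critical region of an interacting three-dimensional model. We obtain such bounds for two systems.

(i) *The continuum model* has $b=1/N$ and action

$$
S=\int d^3x\left[\tfrac12\,\vec s\cdot K(-i\partial)\vec s+V(\vec s)\right],\qquad K(k)=\prod_{\mu=1}^3(1+k_\mu^2). \tag{4}
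$$

Here $V$ is a polynomial in $\vec s^{\,2}$ with positive leading coefficient. Since

$$
K=1+k^2-\tfrac12Q_4(k)+\tfrac15(k^2)^2+k_1^2k_2^2k_3^2,
$$

a quartic $V$ gives the usual $\phi^4$ theory perturbed, with finite strength, by the operator $\vec s\cdot Q_4(\partial)\vec s$ of Ref. [1]. The last term of $K$ makes the model ultraviolet finite. By $G$ we mean any locally uniform limit of the two-point functions of periodic cubes; we show below that such limits exist.

**Theorem 1.** *Let $G$ be integrable. Then $\Gamma(k)-K(k)$ does not decrease when $k_1^2$ and $k_2^2$ are brought closer together at fixed $k_1^2+k_2^2$ and $k_3$. If $|G|$ has a finite fourth moment, then $0<Z\le1$ and*

$$
Z_4\le-\frac12,\qquad\text{that is,}\qquad q_4\ge\frac{72}{5N}\,\chi^2. \tag{5}
$$

*Hence $\rho\le2+\eta$ at any critical point where the exponents (3) exist.*

(ii) *The lattice model* has unit spins on $\mathbb Z^3$, $b=\beta$, and action $-N\beta\sum_{\langle xy\rangle}\vec s_x\cdot\vec s_y$. Its bare inverse propagator is $K(k)=\sum_\mu\hat k_\mu^2$, with $\hat k_\mu=2\sin(k_\mu/2)$. We define

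$$
\kappa=-12ZZ_4=\frac52\,\frac{q_4}{m_2},
$$

which equals one in the Gaussian model.

**Theorem 2.** *Suppose that the Gibbs state is unique and that $|G|$ has a finite fourth moment. Then $0<Z\le1$ and*

$$
\frac{3Z-1}{2}\le\kappa\le1. \tag{6}
$$

For $N=1$ the hypotheses hold at every $0<\beta<\beta_c$ [8]. The main content of Theorem 2 is the lower bound. The upper bound follows from the same lemma and makes the estimate two-sided.

The proofs use spectral representations along the normals of reflection planes, continuation to complex angles, and a Gaussian average in a logarithmic variable. These tools also appear in Ref. [6], and Ref. [7] exploits the opposite signs with which axial and diagonal planes see the fourth harmonic. The new point is that two orthogonal planes give an exact inequality before any scaling limit is taken, and that this inequality applies to the self-energy $\Gamma-K$.

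We begin with the spectral representation. Put $p=(k_2,k_3)$, and let $z=k_1^2$ in the continuum and $z=\hat k_1^2$ on the lattice. In both models $K=K(0,p)+B(p)z$, with $B=(1+k_2^2)(1+k_3^2)$ and $B=1$ respectively. We claim that

$$
b\,\tilde G(k)=\int_{[0,\infty)}\frac{d\tau_p(\omega)}{\omega+z},\qquad \tau_p\ge0,\qquad \int d\tau_p\le\frac1{B(p)}. \tag{7}
$$

Representations of this kind are classical [9]. We derive this one because the bound on the total mass is essential.

Consider first the lattice model. Being unique, the Gibbs state has all the lattice symmetries, and it is the limit of free boxes symmetric about any given mirror. Let $n=x_1$ or $n=x_1+x_2$. No link crosses the plane $n=0$, so its two sides are independent mirror images once the spins in the plane are fixed. Therefore $\langle\overline{\vartheta A}\cdot A\rangle\ge0$, where $\vartheta$ is the reflection and $A$ depends on the spins with $n\ge0$.

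Let $y$ denote the coordinates along the plane, and let $g_n(p)=\sum_yG(n,y)e^{ip\cdot y}$. This is real and even in $n$. Let $\vec s_n$ be the sum of $e^{ip\cdot y}\vec s(n,y)$ over a large patch of the $n$th plane, divided by the square root of the number of its sites. As the patch grows, $\langle\overline{\vec s_n}\cdot\vec s_{n'}\rangle\to g_{n-n'}$.

Taking $A=\sum_{n\ge0}a_n\vec s_n$ shows that the matrix $(g_{n+n'})$ is positive semidefinite. Since $g_n\to0$, Hamburger's theorem [10] gives $g_n=\int\lambda^{|n|}d\mu_p(\lambda)$, with $\mu_p$ a positive measure on $(-1,1)$. If $\theta$ is the momentum conjugate to $n$, it follows that

$$
\tilde G=\int\frac{(1-\lambda^2)\,d\mu_p(\lambda)}{1+\lambda^2-2\lambda\cos\theta}. \tag{8}
$$

Now take $n=x_1$. On each link between the planes $0$ and $1$, insert a variable $\vec\psi$ with weight

$$
\exp\{-N\beta[(\vec s-\vec\psi)^2+(\vec\psi-\vec s\,')^2]\}.
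$$

Integrating it out restores the original weight. Moreover $\vec\psi=\frac12(\vec s+\vec s\,')+\vec\zeta$, where the $\vec\zeta$ are independent centered Gaussian vectors with $\langle\vec\zeta^{\,2}\rangle=1/4\beta$.

Given all the $\vec\psi$, the two sides of the plane $x_1=\frac12$ are independent mirror images. We apply reflection positivity to the patch average of $\vec\psi$ minus $\sum_{n\ge0}a_n\vec s_{n+1}$. With $R(\lambda)=\sum a_n\lambda^n$ and real $a_n$, the result is

$$
\frac1{4\beta}+\int\left[\frac{1+\lambda}2-(1+\lambda)R(\lambda)+\lambda R(\lambda)^2\right]d\mu_p(\lambda)\ge0. \tag{9}
$$

Polynomials are dense in $L^2(\mu_p)$, so this holds for all bounded measurable $R$. For $\lambda\le0$ the bracket is unbounded below as a function of $R$, so $\mu_p$ has no mass there. For $\lambda>0$ its minimum is $-(1-\lambda^2)/4\lambda$. Hence

$$
\beta\int(\lambda^{-1}-\lambda)\,d\mu_p\le1.
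$$

With $\omega=\lambda+\lambda^{-1}-2$, Eq. (8) becomes Eq. (7).

We turn to the continuum model. The Fourier transform of $1/K$ is

$$
C(x)=\tfrac18e^{-|x_1|-|x_2|-|x_3|}.
$$

In a periodic cube of side $L\ge1$, the Gaussian field with the periodized covariance $C_L$ is continuous. The interacting measure is therefore well defined.

Let $U=\int V$. The expectation of $U$ with weight $e^{-tU}$ decreases with $t$, because its derivative is minus a variance. Thus $\langle U\rangle$ is at most its Gaussian value. By translation invariance, $\langle V(\vec s(0))\rangle$ is bounded above uniformly in $L$.

Hölder's inequality then bounds $h_L(x)=\langle\partial_1V(\vec s(x))\,s_1(0)\rangle$ uniformly in $x$ and $L$; here the index refers to a spin component. Gaussian integration by parts gives

$$
G_L/N=C_L-C_L*h_L.
$$

Since $\nabla C$ is integrable, the $G_L$ are uniformly bounded and uniformly Lipschitz. Locally uniform limits therefore exist along subsequences, and each satisfies

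$$
G/N=C-C*h,\qquad h\in L^\infty. \tag{10}
$$

The function $C*h$ is continuously differentiable and even in $x_1$, so its $x_1$ derivative vanishes at $x_1=0$. Thus $G/N$ has the same cusp on this plane as $C$.

Each transverse Fourier mode of the Gaussian field is a periodic Ornstein–Uhlenbeck process in $x_1$. Given the field on the planes $x_1=0$ and $x_1=L/2$, the two halves of the cube are independent mirror images. The local weight $e^{-U}$ preserves this property, so $G$ is reflection positive.

For a Schwartz function $f$ on $\mathbb R^2$, define

$$
g_f(t)=N^{-1}\iint\overline{f(y)}\,f(y')\,G(t,y-y')\,d^2y\,d^2y'.
$$

It is continuous and bounded, and the matrices $g_f(t_i+t_j)$ with $t_i\ge0$ are positive semidefinite. By Widder's theorem [10], $g_f(t)=\int_{[0,\infty)}e^{-E|t|}d\mu_f(E)$ with $\mu_f\ge0$. There is no mass at $E=0$ when $G$ is integrable. Fourier transformation in $t$, and the value of the cusp, give

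$$
\int\frac{d^2p}{(2\pi)^2}|\tilde f|^2\,b\tilde G=\int\frac{2E\,d\mu_f}{E^2+k_1^2},\qquad
\int2E\,d\mu_f=-2g_f'(0^+)=\int\frac{d^2p}{(2\pi)^2}\frac{|\tilde f|^2}{B(p)}.
$$

Let $|\tilde f|^2/(2\pi)^2$ tend to a unit point mass. Continuity of $\tilde G$ and Helly's selection theorem yield Eq. (7).

We next draw a consequence of Eq. (7) that is common to both models. If $\tilde G$ vanished at one point, it would vanish on the three axial lines through that point, and hence everywhere. This is impossible, since $G(0)=1$ on the lattice and $G$ has a cusp in the continuum. So $\tilde G>0$, and $P=\Gamma-K$ is continuous.

As a function of $z$, $P$ is holomorphic off the half-line $z\le0$. For ${\rm Im}\,z>0$ the Cauchy–Schwarz inequality gives

$$
{\rm Im}\,\Gamma={\rm Im}\,z\;\frac{\int|\omega+z|^{-2}d\tau_p}{\left|\int(\omega+z)^{-1}d\tau_p\right|^2}\ \ge\ B(p)\,{\rm Im}\,z. \tag{11}
$$

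Thus ${\rm Im}\,P\ge0$ in the upper half-plane, and $P$ is nondecreasing for $z>0$. The same holds in the other two directions. Therefore $P(k)\ge P(0)$, which proves $0<Z\le1$.

A function that is holomorphic off $z\le0$, nonnegative for $z>0$, and has nonpositive imaginary part in the upper half-plane is a Stieltjes function [11]. Consequently

$$
F\equiv\frac1{1+P(k)-P(0)}=\alpha_p+\int_{[0,\infty)}\frac{d\tau'_p(\omega)}{\omega+z},\qquad\alpha_p\ge0,\quad\tau_p'\ge0. \tag{12}
$$

The angular information comes from the following statement.

**Lemma.** *Let $F$ be continuous on $[-1,1]^2$, with $F(u,v)=F(v,u)=F(-u,-v)$. Suppose that for each $v$ there is a finite positive measure $\nu_v$ such that*

$$
F(u,v)=\int_{[-1,1]}\frac{d\nu_v(t)}{1-tu},\qquad|u|<1. \tag{13}
$$

*Then, for $0<w<1$, $F(u,w/u)$ is nondecreasing on $\sqrt w\le u\le1$.*

*Proof.* Adding a constant, we may assume $F\ge1$. Put $u=\tanh X$, $v=\tanh Y$ and $\Phi(X,Y)=\ln F$. The strip $0<{\rm Im}\,X<\pi/2$ corresponds to ${\rm Im}\,u>0$.

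For such $u$, the points $1-tu$ fill the segment from $1+u$ to $1-u$. This segment subtends an angle smaller than $\pi$ at the origin. Hence, for real $Y$, $\Phi$ is holomorphic in $|{\rm Im}\,X|<\pi/2$, and in the upper half of this strip

$$
-\arg(1+u)\le{\rm Im}\,\Phi\le-\arg(1-u). \tag{14}
$$

In particular $|{\rm Im}\,\Phi|<\pi$. As $\Phi$ is bounded for real arguments, it is bounded on every narrower strip.

Let $\Phi_\epsilon$ be the convolution of $\Phi$, in both real variables, with a normalized Gaussian $\gamma_\epsilon$ of width $\epsilon$. It is entire, and bounded when the imaginary parts of its arguments are bounded. It is real for real arguments and keeps both symmetries of $\Phi$.

Shift the contour of the convolution in $X$ and use Eq. (14). As $\delta\uparrow\pi/2$, $\arg[1+\tanh(a'+i\delta)]$ tends to $0$ for $a'>0$ and to $\pi$ for $a'<0$. For real $a$ and $Y$ this gives

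$$
{\rm Im}\,\Phi_\epsilon(a+i\pi/2,Y)\ge-e_\epsilon(a),\qquad e_\epsilon(a)=\pi\int_a^\infty\gamma_\epsilon(a')\,da'. \tag{15}
$$

Now consider

$$
f_\epsilon(u)=\Phi_\epsilon\big({\rm artanh}\,u,\ {\rm artanh}(w/u)\big)
$$

on the domain $\Omega=\{{\rm Re}\,u>0,\ {\rm Im}\,u>0,\ |u|>\sqrt w\}$. It is bounded and holomorphic there, and continuous up to the boundary except possibly at $u=1$. The boundary has four parts:

- On $\sqrt w<u<1$, both arguments are real, so $f_\epsilon$ is real.
- On $|u|=\sqrt w$ we have $Y=\bar X$, so $f_\epsilon$ is real by the exchange symmetry.
- On the imaginary axis both arguments are imaginary, so $f_\epsilon$ is real by the symmetry $(X,Y)\to(-X,-Y)$.
- On $u>1$, $Y$ is real and $X=a+i\pi/2$ with $a>0$, so Eq. (15) applies.

Let $H_\epsilon$ be the bounded harmonic function on $\Omega$ with boundary values $e_\epsilon(a)$ on $u>1$ and zero elsewhere. The maximum principle gives ${\rm Im}\,f_\epsilon\ge-H_\epsilon$. Both sides vanish on $(\sqrt w,1)$, so the Cauchy–Riemann equations imply

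$$
f_\epsilon'(u)\ge-\frac{\partial H_\epsilon}{\partial\,{\rm Im}\,u}\qquad\text{for }\sqrt w<u<1.
$$

As $\epsilon\to0$, $e_\epsilon(a)\to0$ boundedly for $a>0$, and hence $H_\epsilon\to0$. By Schwarz reflection, its normal derivative tends to zero uniformly on compact subsets of $(\sqrt w,1)$. Integrating between two points and using $\Phi_\epsilon\to\Phi$ proves the monotonicity. The endpoints follow by continuity. ∎

We apply the lemma to the function (12), at fixed $k_3$. Let $z_1,z_2$ be the variables $z$ of the first two directions, and substitute

$$
z_1=c(1-u^2),\qquad z_2=c(1-v^2).
$$

On the lattice we take $c=4$, while in the continuum any $c>0$ is allowed. With $t^2=c/(\omega+c)$,

$$
\frac1{\omega+z_1}=\frac1{2(\omega+c)}\left(\frac1{1-tu}+\frac1{1+tu}\right).
$$

So $F$ has the form (13), and it has the required symmetries. We conclude that

$$
P\ \text{ does not decrease as }z_1,z_2\text{ approach each other at fixed }(c-z_1)(c-z_2). \tag{16}
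$$

In the continuum we let $c\to\infty$. The curves in Eq. (16) tend to the lines $z_1+z_2={\rm const}$, and continuity of $P$ gives the first assertion of Theorem 1. In particular, for $k=(q,0,0)$ and $k'=(q,q,0)/\sqrt2$,

$$
\Gamma(k')-\Gamma(k)\ge K(k')-K(k)=q^4/4. \tag{17}
$$

By Eq. (2), the left-hand side is $-Z_4q^4/2+o(q^4)$. This proves Eq. (5). Then $|ZZ_4|\ge Z/2$, and Eq. (3) gives $\sigma\le\eta$. Theorem 1 is proved.

Equation (17) can also be written as

$$
\frac{\tilde G(k)}{\tilde G(k')}-1\ge\frac{q^4}{4N}\,\tilde G(k).
$$

Its constant does not depend on $V$, so it survives in any pointwise limit $T\to T_c$. If $\tilde G\sim q^{\eta-2}$ there, the relative anisotropy of critical scattering is at least of order $q^{2+\eta}$.

On the lattice we compare $k=(q,0,0)$ with $k'=(r,r,0)$. Equation (16) gives $P(k')\ge P(k)$ when $\cos^2(r/2)=\cos(q/2)$. This condition means $2r^2=q^2+q^4/48+O(q^6)$. Using Eq. (2) and $K=k^2-\frac1{12}\sum_\mu k_\mu^4+O(k^6)$, we find

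$$
0\le P(k')-P(k)=\left[\frac{Z^{-1}-1}{48}-\frac12\left(Z_4+\frac1{12}\right)\right]q^4+o(q^4). \tag{18}
$$

The bracket must be nonnegative. Multiplying it by $24Z$ gives the lower bound in Eq. (6).

For the upper bound we use Eq. (8) with $n=x_1+x_2$, and set

$$
u=\cos\frac{k_1+k_2}2,\qquad v=\cos\frac{k_1-k_2}2.
$$

Then $\tilde G$ itself has the form (13), with $t=2\lambda/(1+\lambda^2)$. The two symmetries in the lemma are $k_2\to-k_2$ and $k_1\to k_1+2\pi$.

Since $2uv=\cos k_1+\cos k_2$, the lemma gives $\Gamma(k')\le\Gamma(k)$ when $2\cos r=1+\cos q$. Now $2r^2=q^2-q^4/24+O(q^6)$, so

$$
0\ge\Gamma(k')-\Gamma(k)=-\left[\frac1{24Z}+\frac{Z_4}2\right]q^4+o(q^4). \tag{19}
$$

This says $\kappa\le1$, and completes the proof of Theorem 2.

Equation (6) limits the departure from Gaussian anisotropy in the cubic-lattice model of Ref. [1]. For $\xi>1$, define effective exponents by $Z=\xi^{-\bar\eta}$ and $\kappa=\xi^{-\bar\sigma}$. When $Z\ge1/2$ one has $(3Z-1)/2\ge Z^2$, and therefore

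$$
0\le\bar\sigma\le2\bar\eta. \tag{20}
$$

The condition on $Z$ is mild in practice. For the Ising model, the series estimates $\beta_c\simeq0.2217$, $\chi\simeq1.12\,(1-\beta/\beta_c)^{-\gamma}$ and $\xi\simeq0.51\,(1-\beta/\beta_c)^{-\nu}$ [12] give $Z\simeq0.93\,\xi^{-0.036}$. With these values Eq. (20) applies up to $\xi\approx10^7$, and the lower bound on $\kappa$ stays positive up to $\xi\approx10^{12}$. These numbers are only an illustration and play no role in the proofs.

Theorem 2 gives $\rho\ge2$ for the lattice model, and Theorem 1 gives $\rho\le2+\eta$ for the continuum model. If the two models have the same exponents, as universality predicts, then

$$
2\le\rho\le2+\eta. \tag{21}
$$

Numerical estimates give $\eta<0.04$ for all $N\ge1$, so this range is narrow. Table I shows that the known estimates of $\sigma$ lie well inside it.

Finally, we state what has not been proved. The two sides of Eq. (21) are established in different models. We do not prove that the exponents exist, nor that the transition of the model (4) is continuous; the inequalities (5) and (6) require neither fact. The case $N=0$ and the diamond lattice are not covered.

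On the cubic lattice the lower bound becomes empty once $Z\le1/3$, and the representations used here cannot give more. To see this, take $M,D>0$ and consider

$$
\Gamma=M^2+\sum_\mu\hat k_\mu^2+D\Big[1-\prod_\mu\cos^2(k_\mu/2)\Big].
$$

It is linear in each $\hat k_\mu^2$ with slope at least one, so Eq. (7) holds. In the diagonal variable $u$ it is a concave polynomial of degree at most two, positive on $[-1,1]$, so $1/\Gamma$ has the form (13). It has $Z^{-1}=1+D/4$ and $Z_4=-1/12+D/96$, and therefore saturates the lower bound in Eq. (6) for every $Z<1$. An upper bound on the asymptotic exponent of the nearest-neighbor model will need information beyond these representations.

**TABLE I.** Published estimates of $\sigma$ and $\eta$. Equation (21) requires $0\le\sigma/\eta\le1$. The first two rows are the leading terms of the expansions.

| Method | $\sigma$ | $\eta$ | $\sigma/\eta$ |
|---|---|---|---|
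| $1/N$ expansion [1] | $32/(21\pi^2N)$ | $8/(3\pi^2N)$ | $4/7$ |
| $\epsilon$-expansion [1] | $\frac{7(N+2)}{20(N+8)^2}\epsilon^2$ | $\frac{N+2}{2(N+8)^2}\epsilon^2$ | $7/10$ |
| Bootstrap, $N=1$ [3] | $0.0227$ | $0.0363$ | $0.62$ |
| Bootstrap, $N=2$ [4] | $0.0255$ | $0.0382$ | $0.67$ |

**References**

[1] M. Campostrini, A. Pelissetto, P. Rossi and E. Vicari, Europhys. Lett. **38**, 577 (1997); Phys. Rev. E **57**, 184 (1998).

[2] S. É. Derkachov, J. A. Gracey and A. N. Manashov, Eur. Phys. J. C **2**, 569 (1998); A. N. Manashov, E. D. Skvortsov and M. Strohmaier, JHEP **08** (2017) 106.

[3] D. Simmons-Duffin, JHEP **03** (2017) 086.

[4] J. Liu, D. Meltzer, D. Poland and D. Simmons-Duffin, JHEP **09** (2020) 115.

[5] O. Nachtmann, Nucl. Phys. B **63**, 237 (1973); Z. Komargodski and A. Zhiboedov, JHEP **11** (2013) 140; A. L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, JHEP **12** (2013) 004.

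[6] Z. Qiu, *Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and O(N)*, arXiv:2611.35889.

[7] Z. Qiu, *Universal rotational invariance of three-dimensional spin models*, arXiv:2612.26587.

[8] J. L. Lebowitz and A. Martin-Löf, Commun. Math. Phys. **25**, 276 (1972); M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[9] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *ibid.* **62**, 1 (1978); A. D. Sokal, Ann. Inst. H. Poincaré A **37**, 317 (1982).

[10] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chaps. III and VI.

[11] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chap. 7.

[12] P. Butera and M. Comi, Phys. Rev. B **65**, 144431 (2002).
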